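\documentclass[twocolumn,aps,prd,nofootinbib]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{How a cosmological constant prevents white hole remnants from disappearing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent This article replaces the $M^4$ bound on the lifetime of a black hole remnant by a sharp bound that holds for arbitrary internal dynamics and includes the cosmological constant. The new bound diverges at a finite initial mass, comparable to that of the Moon. Above this mass, an isolated Planckian remnant at rest cannot disappear without loss of information, whatever fields it emits.
\end{abstract}

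\maketitle

In the black-to-white hole scenario, evaporation stops at the Planck mass and leaves a white hole with a large interior. The white hole is then expected to live for a time of at least $M^4$, with $M$ the initial mass of the black hole, to give back what it contains, and to vanish. Martin-Dussaud has explained how this sequence of events resolves the information loss paradox \cite{md2024}.

The last step has been studied in asymptotically flat spacetime. With a positive cosmological constant, however, the vacuum has a temperature $T=H/2\pi$, where $H$ is the Hubble rate.\footnote{Planck units are used throughout.} I will show that a remnant of mass $m$ and entropy $S\sim M^2$, radiating into a channel of central charge $c$, has a lifetime
\begin{equation}\label{eq:main}
\tau\ \geq\ \frac{3S^2}{\pi c\,(m-TS)}
\end{equation}
if $TS<m$. If $TS>m$, there is no time at which it has disappeared. This second statement holds in four dimensions for any field content, with all partial waves included.

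The argument has five parts:
\begin{enumerate}
\item[\ref{sec:history}] I recall the known lifetime bounds and state the assumptions;
\item[\ref{sec:nogo}] I prove the no-go theorem for $TS>m$;
\item[\ref{sec:time}] I prove the bound \eqref{eq:main};
\item[\ref{sec:sharp}] I construct a decay that saturates it asymptotically;
\item[\ref{sec:B2W}] I recover the result from the black-to-white hole geometry and draw its consequences.
\end{enumerate}

\section{The remnant lifetime problem}
\label{sec:history}

In 1987, Aharonov, Casher and Nussinov \cite{acn} and Carlitz and Willey \cite{cw} observed that a Planckian object has very little energy with which to purify the Hawking radiation. In Preskill's version of the argument \cite{preskill}, it has to emit about $M^2$ quanta of wavelength $M^2$ in succession, which takes a time $M^4$. This estimate was applied to white holes in 2018 \cite{bcdhr}. In 2025, Martin-Dussaud argued from the interior volume that their actual lifetime is $M^5$ \cite{md2025}.

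In 2026, Bianchi, Brandsema, Czuprynski and Paraizo \cite{bbcp} turned the estimate into an inequality,
\begin{equation}\label{eq:flat}
\tau\geq\frac{3S^2}{\pi c\,m}.
\end{equation}
They consider the s-waves of $c$ massless scalar fields in an asymptotically flat spacetime, and restrict the state to be a conformal vacuum. With an additional hypothesis of metastability, they find a lifetime exponential in $M^2$. Karmoudi and Daoud \cite{kd} then obtained related zero-temperature bounds for states assumed to obey a strengthened quantum null energy condition, leaving thermal backgrounds open.

The cosmological constant has entered the discussion in other ways. Bambi used it to limit the number of remnant species \cite{bambi}. Bousso's D-bound \cite{bousso} gives $S\leq m/T$ for a light system in de Sitter space, but it follows from the generalized second law, and remnants are meant to escape entropy bounds of this type. I will put no restriction on how much entropy a remnant can contain, and ask only how much it can lose.

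Consider a remnant at rest at the centre of a static patch of de Sitter space. I neglect its recoil, as in \cite{cw,preskill,bbcp}, and its effect on the distant geometry, since $mH\ll1$. Let $\cH$ be the Hilbert space of the quantum fields, $\Omega$ their vacuum, $\cA$ the von Neumann algebra of the patch, and $L$ the generator of static time translations, with $L\Omega=0$. The Gibbons--Hawking effect \cite{gh} is the statement that $\Omega$ is a thermal (KMS) state on $\cA$. I use it in the form
\begin{equation}\label{eq:kms}
\big\|e^{-L/2T}A\,\Omega\big\|=\big\|A^\dagger\Omega\big\|,\qquad A\in\cA .
\end{equation}
This property is not restricted to free fields \cite{sewell,bb}. The assumptions on the remnant are the following.
\begin{enumerate}
\item \emph{Isolation.} At time $0$ the remnant is in a state $\rho$ of finite entropy $S$, on a separable Hilbert space $\cK$. Only the vacuum falls on it afterwards, so the initial state is $\rho\otimes|\Omega\rangle\langle\Omega|$. The Hawking radiation, which purifies $\rho$, has left and is traced out.
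\item \emph{No loss of information.} The evolution up to time $t$, in the interaction picture, is an isometry
\begin{equation}
V:\cK\otimes\cH\to\cK'\otimes\cH .
\end{equation}
The space $\cK'$ describes whatever is left. It contains a state $|0\rangle$ in which there is no remnant.
\item \emph{Causality.} The remnant acts only within its static patch: the operators $V_{ai}=\langle a|V|i\rangle$ on $\cH$ belong to $\cA$, for all $|i\rangle\in\cK$ and $|a\rangle\in\cK'$.
\item \emph{Energy conservation.} The mean energy $E=\langle L\rangle$ given to the fields is finite, and $E\leq m$.
\end{enumerate}
Nothing is assumed about the interior, which need not have a classical geometry, and $V$ need not be perturbative or Gaussian.\footnote{For example, take $\cK'=\cK$ and a total Hamiltonian $L+h$, where $h\in B(\cK)\otimes\cA$ is any bounded self-adjoint operator, containing both the internal Hamiltonian and the coupling. Then $V=e^{itL}e^{-it(L+h)}$ obeys assumptions 2 and 3. Conservation of $(L+h)^2$ gives $\langle L^2\rangle^{1/2}\leq2\|h\|$ at all times, so assumption 4 holds with $m=2\|h\|$.}

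Let $\rho'$ be the final state on $\cK'$, and define the entropy lost by the remnant,
\begin{equation}
\Delta S\overset{\text{def}}{=}S-S(\rho').
\end{equation}
The remnant has \emph{disappeared} at time $\tau$ if $\rho'=|0\rangle\langle0|$ at that time, in which case $\Delta S=S$.

\section{Can a remnant get rid of its entropy?}
\label{sec:nogo}

A remnant that disappears is a memory that gets erased. In 1961, Landauer argued that erasure releases an energy of at least $T$ per unit of entropy \cite{landauer}. Rigorous forms of his principle are known for finite reservoirs \cite{rw} and for infinite ones, including quantum fields \cite{jp,longo,bs}. The first part of the following theorem is this known principle, and the second is a fluctuation bound of a familiar type. I give the proof because the next section needs it for a general isometry.

\begin{theorem}\label{th:nogo}
Let $T>0$. At every time $t$,
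\begin{equation}\label{eq:landauer}
T\,\Delta S\leq E\leq m .
\end{equation}
In particular, a remnant with $TS>m$ never disappears. Moreover, the probability $P(w)$ of finding no remnant and a released energy of at most $w$ obeys
\begin{equation}\label{eq:strong}
P(w)\leq\exp\left[-\frac{\alpha-1}{\alpha}\Big(S_\alpha-\frac wT\Big)\right]
\end{equation}
for all $\alpha>1$, where $S_\alpha=\frac1{1-\alpha}\ln\operatorname{Tr}\rho^\alpha$.
\end{theorem}

\begin{proof}
Let $|i\rangle$ be an eigenbasis of $\rho$, with eigenvalues $\lambda_i$. For any unit vector $|a\rangle\in\cK'$, causality and \eqref{eq:kms} give
\begin{align}
\sum_i\big\|e^{-L/2T}V_{ai}\Omega\big\|^2&=\sum_i\big\|V_{ai}^\dagger\Omega\big\|^2\nonumber\\
&=\big\|V^\dagger(|a\rangle\otimes\Omega)\big\|^2\leq1. \label{eq:key}
\end{align}
Now let $|a\rangle$ run over an eigenbasis of $\rho'$, with eigenvalues $\lambda'_a$, and let $\Pi$ be the spectral measure of $L$. Since $V$ is an isometry,
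\begin{equation}
\mu(i,a,\dd w)=\lambda_i\,\big\|\Pi(\dd w)V_{ai}\Omega\big\|^2
\end{equation}
is a probability distribution. Its marginals in $i$ and $a$ are $\lambda_i$ and $\lambda'_a$, and the mean of $w$ is $E$. Multiplying \eqref{eq:key} by $\lambda'_a$ and summing over $a$ yields
\begin{equation}
\big\langle e^{-w/T}\lambda'_a/\lambda_i\big\rangle_\mu\leq1 .
\end{equation}
By Jensen's inequality, $-E/T-S(\rho')+S\leq0$. This is \eqref{eq:landauer}, which is trivial if $S(\rho')=\infty$.

For the second part, set
\begin{equation}
q_i=\big\|\Pi\big((-\infty,w]\big)V_{0i}\Omega\big\|^2 .
\end{equation}
Then $q_i\leq1$, and \eqref{eq:key} gives $\sum_iq_i\leq e^{w/T}$. By H\"older's inequality and $q_i^{\alpha/(\alpha-1)}\leq q_i$,
\begin{equation}
P(w)=\sum_i\lambda_iq_i\leq\Big(\sum_i\lambda_i^\alpha\Big)^{\frac1\alpha}\Big(\sum_iq_i\Big)^{\frac{\alpha-1}\alpha},
\end{equation}
and \eqref{eq:strong} follows.
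\end{proof}

The right-hand side of \eqref{eq:strong} does not depend on $t$, so waiting does not help. Suppose that $\langle L^2\rangle\leq m^2$, as in the Hamiltonian example above. Taking $\alpha=2$ and $w=TS_2/2$, and using Chebyshev's inequality for larger energies, the total probability of finding no remnant is
\begin{equation}\label{eq:total}
\langle0|\rho'|0\rangle\leq\frac{4m^2}{T^2S_2^2}+e^{-S_2/4}
\end{equation}
at any given time. For Hawking radiation $S_2$ scales as $M^2$, like $S$, because both are additive over the same thermal modes.

Inequality \eqref{eq:key} also bears on the old objection that remnants would be produced in enormous numbers \cite{giddings}. One answer is that a thermodynamically favoured state may take very long to reach \cite{md2024}. But for $a=0$, the sum in \eqref{eq:key} is the total probability that the inverse evolution turns the vacuum into one of the states $|i\rangle$. The mere fact that this probability cannot exceed one is what suppresses the decay.

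\section{How fast can the entropy come out?}
\label{sec:time}

Theorem \ref{th:nogo} says nothing about the lifetime when $TS<m$. To obtain a time scale, I adopt the usual description of the radiation as a one-dimensional channel \cite{cw,bbcp}. Radial waves that come in, cross the centre and go out form a chiral field, which depends on the time $u$ at which they cross the centre. For the s-wave of a massless conformally coupled scalar in de Sitter space, this reduction is exact and gives $c=1$.

I allow the channel to be any unitary, diffeomorphism covariant chiral conformal field theory, of central charge $c$. The state $\Omega$ is the vacuum of the coordinate $U=e^{Hu}$, or $U=u$ if $H=0$. The $U$-line, completed by a point at infinity, is a circle. For an interval $J$, let $\cA(J)$ be the algebra of operators that commute with the fields outside $J$. For a smooth vector field $\xi$ on the circle, let $\Theta(\xi)$ be the stress tensor smeared with $\xi$, with zero mean in $\Omega$. In particular, $L=\Theta(\partial_u)$.

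Causality now takes the sharper form
\begin{equation}\label{eq:local}
V_{ai}\in\cA(I),\qquad I=[0,t].
\end{equation}
As a regularity condition, I require the conformal Hamiltonian to have a finite mean in the final state. The final expectation value $\langle\Theta(\xi)\rangle$ is then finite and linear in $\xi$.

\begin{theorem}\label{th:time}
Let $T\geq0$. If the remnant loses an entropy $\Delta S>0$ in a time $t$, then
\begin{equation}\label{eq:finite}
E\ \geq\ T\,\Delta S+\frac{3\,\Delta S^2}{\pi c\,t}.
\end{equation}
\end{theorem}

The second term is Pendry's limit on the entropy flow in one channel \cite{pendry}. Timpanaro, Santos and Landi \cite{tsl} found the same sum of two terms from the heat capacity of a finite waveguide, with its length in place of $t$. Here the reservoir is infinite, $t$ enters through causality alone, and the inequality is exact for all $t$ and $\Delta S$. Unlike the bounds of \cite{kd,banerjee}, it does not rely on a quantum null energy condition.

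The idea is to follow the decay by an expansion of the emitted radiation, which lowers its energy, and to apply Landauer's principle to the combined process. Optimizing over diffeomorphisms in this way is a method borrowed from quantum energy inequalities \cite{flanagan,fh}. Two standard facts are needed.

\emph{(i) The vacuum is thermal on every interval} \cite{bgl}. On the interval $J$ with endpoints $U_1<U_2$, set
\begin{equation}
x=\ln\frac{U-U_1}{U_2-U}\in\mathbb{R}.
\end{equation}
The vector field $\partial_x$ extends to a M\"obius vector field on the circle. Equation \eqref{eq:kms} then holds with $\cA$, $L$ and $T$ replaced by $\cA(J)$, $K=\Theta(\partial_x)$ and $1/2\pi$.

\emph{(ii) Diffeomorphisms are implemented locally} \cite{fh}. Let $y$ be another smooth increasing coordinate on $J$, equal to $x$ outside a compact subset, and let $e^\chi=\dd x/\dd y$. There is a unitary $G\in\cA(J)$ such that
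\begin{align}
G^\dagger KG&=\Theta(\partial_y)+\frac{c}{48\pi}\,C,\label{eq:anomaly}\\
C&=\int\big[(\partial_y\chi)^2+(e^\chi-1)^2\big]\dd y ,\label{eq:C}
\end{align}
where $\partial_y=\partial_x$ outside $J$. This is the integrated transformation law of the stress tensor. The first term of $C$ comes from the Schwarzian derivative. The second comes from rescaling the thermal energy density $c/48\pi$ by $e^{2\chi}$, using $\int(e^\chi-1)\dd y=0$.

\begin{proof}[Proof of Theorem \ref{th:time}]
Fix a number $\kappa>H$ and take $J=(-\delta,t+\delta)$ in the coordinate $u$. Then $k\overset{\text{def}}{=}\dd x/\dd u=k_1+k_2$, with
\begin{equation}
\begin{split}
k_1&=\tfrac H2\coth\tfrac H2(u+\delta),\\
k_2&=\tfrac H2\coth\tfrac H2(t+\delta-u),
\end{split}
\end{equation}
understood as limits if $H=0$. As $\delta$ grows from $0$ to $\infty$, the value $k(0)=k(t)$ decreases from $\infty$ to $H$. Choose $\delta$ so that it equals $\kappa$. Since $k$ is convex,
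\begin{equation}\label{eq:k1}
H\leq k\leq\kappa\quad\text{on }I .
\end{equation}
With a dot for $\dd/\dd u$, one has $\dot k_1=H^2/4-k_1^2$ and $\dot k_2=k_2^2-H^2/4$. As $k_1,k_2\geq H/2$, it follows that
\begin{equation}\label{eq:k2}
|\dot k/k|=|k_2-k_1|\leq k-H .
\end{equation}

Next choose $y$ with $\dd y/\dd u=\kappa$ on $I$, so that $e^\chi=k/\kappa$ there. By \eqref{eq:k1} and \eqref{eq:k2}, the contribution of $I$ to $C$ is
\begin{align}
&\frac1\kappa\int_0^t\big[(\dot k/k)^2+(\kappa-k)^2\big]\dd u\nonumber\\
&\quad\leq\frac1\kappa\int_0^t\big[(k-H)^2+(\kappa-k)^2\big]\dd u\nonumber\\
&\quad\leq\frac{(\kappa-H)^2\,t}{\kappa}.\label{eq:CI}
\end{align}

The contribution of $J\setminus I$ can be made smaller than any $\epsilon>0$. Indeed, $\chi$ vanishes at both ends of $I$. It can therefore be continued smoothly and cut off within a distance $\sigma$ of $I$, with $\chi=O(\sigma)$ and $\partial_y\chi=O(1)$, at a cost $O(\sigma)$. Take $y=x$ on the left of this region. On its right, $y-x$ is a finite constant $D$. This offset is removed by setting $e^\chi-1=(D/R)\,b\big((y-y_0)/R\big)$ further to the right, with $b$ a smooth bump of unit integral. The cost is $O(1/R)$, and $R$ can be arbitrarily large because $x$ covers the whole real line.

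It remains to evaluate $\langle\Theta(\partial_y)\rangle$. The vector field $\xi=\partial_y-\kappa^{-1}\partial_u$ vanishes on $I$. By \eqref{eq:local}, the unitaries $e^{i\nu\Theta(\xi)}$ commute with all the $V_{ai}$. Since $V$ is an isometry, $\Theta(\xi)$ has the same distribution in the final state as in $\Omega$, so its mean is zero. Hence
\begin{equation}\label{eq:Ekappa}
\langle\Theta(\partial_y)\rangle=E/\kappa .
\end{equation}

Finally, $GV$ is an isometry with components in $\cA(J)$, and it produces the same $\rho'$ as $V$. By (i), the proof of the first inequality in \eqref{eq:landauer} applies to it and gives $\Delta S/2\pi\leq\langle G^\dagger KG\rangle$. Inserting \eqref{eq:anomaly}, \eqref{eq:CI} and \eqref{eq:Ekappa}, and letting $\epsilon\to0$,
\begin{equation}
E\geq\frac{\kappa\,\Delta S}{2\pi}-\frac{c\,t}{48\pi}(\kappa-H)^2 .
\end{equation}
The choice $\kappa=H+12\Delta S/(ct)$ gives \eqref{eq:finite}.
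\end{proof}

Setting $\Delta S=S$ and using $E\leq m$ proves the lifetime bound \eqref{eq:main}. At $H=0$, this establishes \eqref{eq:flat} without the restriction to conformal vacua. For $H>0$, the bound is strictly stronger.

Since the theorem holds at every time, it constrains the whole descending branch of the Page curve:
\begin{equation}
\Delta S(t)\leq\frac{2m}{T+\sqrt{T^2+12m/(\pi ct)}} .
\end{equation}
The allowed decrease grows like $\sqrt t$ until $t\sim m/(cT^2)$, and then levels off at $m/T$.

\section{Can the bound be improved?}
\label{sec:sharp}

Neither coefficient in \eqref{eq:finite} can be increased, whatever the relative size of the two terms. This relative size is measured by $r=H\tau/(12S)$.

\begin{theorem}\label{th:sharp}
Let the channel be a free complex chiral fermion, for which $c=1$. Fix $r\geq0$ and $\epsilon>0$. For all large enough $S$, there are a state $\rho$ of entropy $S$ and an evolution $V$, local in the sense of \eqref{eq:local}, such that the remnant has disappeared at time $\tau$ and
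\begin{equation}\label{eq:sharp}
E\leq(1+\epsilon)\Big(TS+\frac{3S^2}{\pi\tau}\Big).
\end{equation}
\end{theorem}

\begin{proof}
Model the interior by a second fermion $\eta$ on a ring of length $\ell<\tau$, with $\eta(u+\ell)=-\eta(u)$. Let $\rho$ be its thermal state of entropy $S$. At high temperature $T'$, the energy and entropy densities are $\pi T'^2/12$ and $\pi T'/6$, so the energy of the ring is
\begin{equation}
E_\eta=\big(1+o(1)\big)\frac{3S^2}{\pi\ell},\qquad S\to\infty .
\end{equation}

The decay consists in compressing the incoming field $\psi$ to make room, and splicing the ring into the gap. Let $g$ be smooth with $\dot g>0$, with $g(u)=u$ for $u\leq0$ and $g(u)=u+\ell$ for $u\geq\tau-\ell$. Set $\phi(u)=\sqrt{\dot g(u)}\,\psi(g(u))$. Let $\theta$ rise smoothly from $0$ for $u\leq0$ to $\pi/2$ for $u\geq\frac12\min(\ell,\tau-\ell)$. Define the outgoing field by
\begin{equation}\label{eq:splice}
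\begin{split}
\psi_{\rm out}(u)&=\cos\theta(u)\,\phi(u)+\sin\theta(u)\,\eta(u),\\
\psi_{\rm out}(u+\ell)&=\sin\theta(u)\,\phi(u)-\cos\theta(u)\,\eta(u),
\end{split}
\end{equation}
for $u\leq\ell$ in the first line and $u\geq0$ in the second. The two lines join smoothly because $\eta$ is antiperiodic. They define a unitary map of one-particle spaces, and $\psi_{\rm out}=\psi$ outside $I=[0,\tau]$.

Consider the two-point function of $\psi_{\rm out}$ in the product of the ring ground state with $\Omega$. Its pole at coinciding points is multiplied by $\cos[\theta(u)-\theta(u')]$. The pole between $u$ and $u'+\ell$ is multiplied by $\sin[\theta(u')-\theta(u)]$, and so cancels. The two-point function therefore differs from that of the vacuum by a smooth kernel on the circle, which is Hilbert--Schmidt. This is the criterion for two fermionic Fock representations to be unitarily equivalent \cite{ps}.

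Hence there is a unitary $V:\cK\otimes\cH\to\cH$ with $V^\dagger\psi V=\psi_{\rm out}$, and $\cK'$ is spanned by $|0\rangle$ alone. Attach the Klein factor to $\eta$, so that $\psi$ acts on $\cH$ only. The components of $V$ then commute with $\psi$ outside $I$, which is \eqref{eq:local}. The difference of two-point functions is still smooth in the state $\rho$, so the regularity condition holds too.

The energy follows by point splitting. The rotation \eqref{eq:splice} preserves the sum of the two energy densities, apart from cross terms of zero mean and a term $\dot\theta^2/2\pi$. Subtracting the vacuum energy $H^2\tau/48\pi$ of the interval,
\begin{align}
E={}&E_\eta+\frac{H^2}{48\pi}\Big(\int_0^{\tau-\ell}\dot g^2\,\dd u-\tau\Big)\nonumber\\
&+\int\Big[\frac1{48\pi}\Big(\frac{\ddot g}{\dot g}\Big)^2+\frac{\dot\theta^2}{2\pi}\Big]\dd u .
\end{align}
Keep $\ell/\tau$ and the shapes of $g$ and $\theta$ fixed as $S\to\infty$. The second line is then $O(1/\tau)$, which is negligible next to $S^2/\tau$. The function $\dot g$ can be chosen arbitrarily close in mean square to the constant $\tau/(\tau-\ell)$. Up to an arbitrarily small relative error, $E$ is thus
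\begin{equation}
\frac{3S^2}{\pi\ell}+\frac{H^2}{48\pi}\,\frac{\tau\ell}{\tau-\ell}.
\end{equation}
For $r>0$, take $\ell=\tau/(1+r)$. The first term equals $3S^2/(\pi\tau)+TS/2$ and the second equals $TS/2$. For $r=0$, take $\ell/\tau$ close to one. In both cases \eqref{eq:sharp} follows.
\end{proof}

The energy released exceeds the thermal energy of the ring, and the difference has to come from the rest mass of the remnant. The construction shows that the four assumptions allow nothing stronger than \eqref{eq:main} at leading order. An actual white hole may well be slower.

\section{The black-to-white hole in de Sitter space}
\label{sec:B2W}

So far the remnant has been a quantum system, initially uncorrelated with the incoming vacuum. The black-to-white hole is more often described by an effective metric through which the fields propagate \cite{bcdhr,mdr}. In the standard s-wave model, this description leads to the same bound, without any splitting of the Hilbert space.

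Let $u$ and $v$ be the retarded and advanced times of the static patch, normalized so that the centre of empty de Sitter space is $v=u$. A radial light ray that comes out at $u$ went in at $v=p(u)\leq u$. The incoming flux is thermal, equal to $cH^2/48\pi$. The outgoing flux is this one multiplied by $\dot p^2$, plus the Schwarzian term \cite{fd}. With $\zeta=\ln\dot p$, the mass $m_0(u)$ of the hole therefore obeys
\begin{equation}\label{eq:flux}
-\dot m_0=\frac c{48\pi}\Big[\dot\zeta^2-2\ddot\zeta+H^2(\dot p^2-1)\Big].
\end{equation}
Define
\begin{equation}
s\overset{\text{def}}{=}\frac c{12}\big[-\ln\dot p+H(u-p)\big].
\end{equation}
The first term is the entanglement entropy used by Bianchi and Smerlak \cite{bsm}. The second is the entropy of the thermal radiation that has gone in and not yet come out.

With $z=\dot\zeta+H\dot p=H-12\dot s/c$, the bracket in \eqref{eq:flux} equals $z^2-2\dot z-H^2$. Following \cite{bbcp}, I absorb the total derivative into the mass, $m=m_0+\dot s/2\pi$. This correction is Planckian at the end of the evaporation. Equation \eqref{eq:flux} becomes
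\begin{equation}\label{eq:free}
\frac{\dd}{\dd u}\,(m-Ts)=-\frac3{\pi c}\,\dot s^2 .
\end{equation}
At $H=0$ this is the energy--entropy relation of \cite{bbcp}. For $H>0$, the quantity that can only decrease is the free energy $m-Ts$.

Let the transition occur at $u=0$, and suppose that the white hole has given way to empty de Sitter space for $u\geq\tau$. Then $p(u)=u$ and $m=s=0$ from that time on. Integrating \eqref{eq:free} and using the Cauchy--Schwarz inequality,
\begin{equation}
m(0)-Ts(0)=\frac3{\pi c}\int_0^\tau\dot s^2\,\dd u\geq\frac{3\,s(0)^2}{\pi c\,\tau},
\end{equation}
which is \eqref{eq:main} again. In this model the Hawking phase gives $-\frac c{12}\ln\dot p(0)\simeq8\pi M^2$ \cite{bbcp}, and $s(0)$ is at least as large. When $Ts(0)>m(0)$, no choice of interior metric leads back to empty space.

The threshold is low by astrophysical standards. A black hole that evaporates into photons and gravitons produces an entropy $S\approx1.5\times4\pi M^2$ \cite{page2013}, and in the remnant scenario all of it is entanglement with the interior. Thus $TS\approx3HM^2$, which equals $m$ at
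\begin{equation}
M_c\approx\sqrt{\frac m{3H}} .
\end{equation}
The observed dark energy corresponds to $H\approx10^{-61}$. For a remnant of one Planck mass, this gives
\begin{equation}
M_c\approx2\times10^{30}\,m_P\approx4\times10^{22}\ \mathrm{kg},
\end{equation}
about half the mass of the Moon. Since $M_c^3\gg1/H$, such black holes finish evaporating deep in the de Sitter era, when isolation is a reasonable assumption.

Below $M_c$, the flat-space bound is multiplied by $(1-M^2/M_c^2)^{-1}$. This changes nothing for the light primordial black holes considered as a source of dark matter \cite{barrau}. Above $M_c$, the white hole has not disappeared after a time $M^4$, $M^5$ or $e^{\gamma M^2}$, nor after any other. The remnant of a solar-mass black hole can lose at most a fraction $M_c^2/M^2\approx4\times10^{-16}$ of its entropy. To lose all of it, it would need a mass $TS\approx2\times10^{15}\,m_P$, far above the scale at which the tunnelling is supposed to occur.

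The theorems limit the entropy that the remnant loses. They do not prevent it from \emph{exchanging} its contents with the thermal radiation. For instance, \eqref{eq:free} has a solution with $m$ and $s$ constant,
\begin{equation}
\dot p(u)=\frac{\dot p(0)\,e^{Hu}}{1+\dot p(0)\,(e^{Hu}-1)} .
\end{equation}
The trapped rays come out and $\dot p$ returns to one, which in flat space would signal complete purification. Here, however, the delay $u-p$ tends to $12s/(cH)$. The interior is still there, refilled with thermal radiation, and it is as entangled with the rest of the universe as before.

\section{Conclusion}

The $M^4$ bound is the zero-temperature limit of the sharp inequality \eqref{eq:main}, which requires no model of the remnant's interior. With the observed cosmological constant, the bound diverges at about a lunar mass. Beyond that mass, Theorem \ref{th:nogo} forbids an isolated remnant to disappear, whatever fields it emits.

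Like Hawking's argument, this is a no-go theorem, and it can be avoided by giving up an assumption. The dark energy may eventually decay, the remnant may be supplied with free energy from outside, or the entropy may start to decrease while the black hole is still much heavier than the Planck mass. Information could also be lost. I have treated the remnant as fixed at the centre of its static patch, and the extension to a recoiling remnant remains open. If the assumptions are kept, the black-to-white hole scenario can still preserve unitarity, but the white holes left by astrophysical black holes are permanent.

\end{document}
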